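# A thermal bound on the many-body localization edge in the random-field Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that thermal fluctuations constrain any many-body mobility edge of the spin-1/2 Heisenberg chain in a random field. We consider three inverse localization lengths, associated with local integrals of motion, bipartite fluctuations and operator spreading. For almost every disorder realization, each is a continuous function of the energy density $\epsilon$. Each is also bounded by the relative entropy density of any delocalized Gibbs state. As a result, the localization length diverges at least as $|\epsilon-\epsilon_c|^{-2}$ at any edge. An energy-dependent critical field forces $\nu\ge2$, and it cannot coexist with a jump of the inverse length. Localization that holds uniformly over all states in a window of energy density extends to every temperature. No assumption on level statistics or eigenstate thermalization is used.

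---

A disordered interacting system may be localized at low temperature and ergodic at high temperature. This many-body mobility edge was predicted by perturbation theory [1]. Its best-known numerical support is the work of Luitz, Laflorencie and Alet on Heisenberg chains of up to $22$ spins [2]. They found a critical field $h_c(\epsilon)$ that varies with the energy density, and a length diverging as $|h-h_c|^{-\nu}$ with $\nu=0.8(3)$.

Both findings have been questioned. De Roeck, Huveneers, Müller and Schiulaz argued that rare hot regions, or bubbles, move through a cold system and destroy the edge [3]. Their argument is not a proof, and the mobility of bubbles remains disputed [4]. Rigorous work has addressed other regimes. Many-body localization (MBL) of the entire spectrum is known at strong disorder, assuming limited level attraction or heavy-tailed bonds [5–7]. The random XXZ chain is localized in fixed energy intervals above its ground state [8]. Extensive edges have been constructed in models with nonlocal or hierarchical structure [9].

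The exponent is usually compared with the Harris–Chayes bound $\nu\ge2$ [10], which was adapted to MBL in Refs. [11]. That bound compares two disorder ensembles, so it does not apply to a fixed sample. It also weakens for the box distribution used in Ref. [2]. The laws of $L$ fields at strengths $h<h'$ are at total variation distance $1-(h/h')^L$, which gives only $\nu\ge1$.

In this Letter we derive a bound from fluctuations of the state instead of the disorder. The model is

$$H=\sum_x \left(\mathbf S_x\cdot\mathbf S_{x+1}-h_xS^z_x\right),\qquad h_x=hu_x, \tag{1}$$

with $u_x$ independent and uniform in $[-1,1]$. Each summand has norm at most $b=3/4+h/2$. We take from Ref. [3] the idea of a hot region in a cold background, but we never need it to move. We show that a phase boundary with nonzero slope is incompatible with $\nu<2$, and also with the finite limiting length of avalanche theory [12]. We do not decide whether an edge with $\nu\geq2$ exists.

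***Characterization of ergodic and localized regimes—*** For a finite interval $\Lambda$, let $H_\Lambda$ contain the terms of (1) supported in $\Lambda$, and let $\rho_\Lambda=e^{-\beta H_\Lambda}/Z_\Lambda$, with $\beta\in\mathbb R$. A chain with bounded nearest-neighbor interactions has a unique Gibbs (KMS) state $\omega_\beta$ at every $\beta$, whether or not it is translation invariant [13]. This state is the limit of the $\rho_\Lambda$.

The function $p(\beta)=\lim|\Lambda|^{-1}\ln Z_\Lambda$ exists almost surely and is continuously differentiable. The energy density is $e=-p'$. The normalized energy density of Ref. [2] is $\epsilon=(e_{\max}-e)/(e_{\max}-e_0)$. It increases with $\beta$ and maps $\mathbb R$ onto $(0,1)$, so we use the two labels interchangeably. These facts are proved in the Supplementary material (Sup. Mat.). The relative entropy density of two Gibbs states is

$$D(\beta'\|\beta)=p(\beta)-p(\beta')-p'(\beta')(\beta-\beta')=\int_\beta^{\beta'}\big[p'(\beta')-p'(y)\big]\,dy. \tag{2}$$

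Operators are measured in the thermal norm $\|X\|_\beta^2=\omega_\beta(X^\dagger X)$. Let $\Lambda_1\subset\Lambda_2\subset\cdots$ be intervals with $|\Lambda_\ell|=\ell$. We call a sequence $Y=(Y_\ell)$ *admissible* if $Y_\ell$ is supported within a fixed distance of $\Lambda_\ell$ and $\|Y_\ell\|\le e^{o(\ell)}$. Its decay rate is

$$r_Y(\beta)=\liminf_{\ell\to\infty}\Big(-\frac1\ell\ln\|Y_\ell\|_\beta^2\Big)\in[0,\infty]. \tag{3}$$

We write $\Delta Y_\ell=Y_{\ell+1}-Y_\ell$. If $r_{\Delta Y}(\beta)>0$, then $Y_\ell$ converges in the Hilbert space defined by $\|\cdot\|_\beta$. Suprema over empty sets are zero below.

*(i) Local integrals of motion.* A local integral of motion (LIOM) at $\beta$ is an admissible sequence $Q$ such that $r_{\Delta Q}(\beta)>0$, $\|[H,Q_\ell]\|_\beta\to0$, and the limit of $Q_\ell$ is not a multiple of the identity. Let $m_1(\beta)$ be the supremum of $r_{\Delta Q}(\beta)$ over all LIOMs and all choices of intervals.

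A standard candidate is built from the eigenstate magnetizations, $\sum_n\langle n|S_0^z|n\rangle\,|n\rangle\langle n|$ [14]. The operator-norm tail bounds of Ref. [7] are much stronger than this definition requires. In an ergodic state, the time average of every local observable converges in $\|\cdot\|_\beta$ to its thermal value. Conserved vectors are then constant, so $m_1=0$.

*(ii) Bipartite fluctuations.* Let $j=i[\mathbf S_0\cdot\mathbf S_1,S_0^z]$ be the spin current through a bond. Let $m_2(\beta)$ be the supremum of $r_{\Delta F}(\beta)$ over admissible sequences with $\|i[H,F_\ell]-j\|_\beta\to0$.

In a finite open chain, with $N=\sum_{x\le0}S_x^z$, the operator $F=N-\sum_n\langle n|N|n\rangle\,|n\rangle\langle n|$ satisfies $i[H,F]=j$. Its second moment $\langle n|F^2|n\rangle$ is the bipartite fluctuation studied in Ref. [2]. If $m_2>0$, the transferred spin $\int_0^tj(s)\,ds$ is bounded in $\|\cdot\|_\beta$ by $2\lim\|F_\ell\|_\beta$ at all times. Unbounded spin transfer, however slow, therefore implies $m_2=0$.

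*(iii) Operator spreading.* Take intervals centered at the origin and a local observable $A$, and put $A_\ell(t)=e^{itH_{\Lambda_\ell}}Ae^{-itH_{\Lambda_\ell}}$. Define

$$r_\delta(\beta)=\liminf_{\ell\to\infty}\Big(-\frac1\ell\ln\sup_{|t|\le e^{\delta\ell}}\|A_{\ell+1}(t)-A_\ell(t)\|_\beta^2\Big),\qquad m_3=\sup_{\delta>0}r_\delta .$$

If $m_3>0$, then $A(t)$ is confined to $O(\ln t)$ sites up to exponentially small tails. Any faster spreading implies $m_3=0$.

The localization lengths are $\xi=1/m$, for $m=m_1,m_2,m_3$. They belong to a fixed disorder realization. The Sup. Mat. shows that exponential tails of the eigenstate operators in (i) and (ii) give positive $m_1$ and $m_2$. The limit $L\to\infty$ is taken before $\ell\to\infty$, so eigenstates at other energy densities carry no weight.

***Analytical method—*** The proof has three ingredients. The first compares the infinite chain with an isolated interval. Its first part goes back to Araki [15], and a proof is given in the Sup. Mat.

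**Lemma 1.** *For $|\beta|\le\beta_0$ there is a constant $C$, depending only on $\beta_0$ and $b$, such that every $X$ supported in an interval $\Lambda$ obeys*

$$C^{-1}\operatorname{Tr}\rho_\Lambda X^\dagger X\le\|X\|_\beta^2\le C\operatorname{Tr}\rho_\Lambda X^\dagger X,\qquad \|[H,X]\|_\beta\le C|\Lambda|\,\|X\|_\beta .$$

The second ingredient is that decay rates inherit the convexity of a free energy.

**Lemma 2.** *Let $Y$ be admissible. Either $r_Y\equiv\infty$, or $p-r_Y$ is convex and*

$$|r_Y(\beta)-r_Y(\beta')|\le2b|\beta-\beta'|. \tag{4}$$

*If $r_Y(\beta')=0$, then $r_Y(\beta)\le D(\beta'\|\beta)$ for all $\beta$. The same statements hold for $r_\delta$.*

*Proof.* Enlarge $\Lambda_\ell$ by a fixed number of sites so that it supports $Y_\ell$. Let $|n\rangle$ and $E_n$ be the eigenstates and energies of the enlarged interval. Lemma 1 gives

$$g(\beta):=p(\beta)-r_Y(\beta)=\limsup_{\ell\to\infty}\frac1\ell\ln\sum_ne^{-\beta E_n}\langle n|Y_\ell^\dagger Y_\ell|n\rangle .$$

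The matrix elements are nonnegative and independent of $\beta$. Each function under the $\limsup$ is therefore identically $-\infty$, or convex with slope at most $b+o(1)$ in absolute value. These properties survive the $\limsup$, and also the supremum over $t$ that occurs in $r_\delta$. Since $|p'|\le b$, Eq. (4) follows.

We have $g\le p$ because $r_Y\ge0$. Suppose $g(\beta')=p(\beta')$. A supporting line of $g$ at $\beta'$ lies below $p$ and touches it there, so it is the tangent to $p$. Hence $g(\beta)\ge p(\beta')+p'(\beta')(\beta-\beta')$, which is the claimed bound. ∎

Lemma 2 controls tails. It does not yet exclude that a LIOM loses its conservation law, or becomes trivial, while its tails are still short. The third ingredient rules this out. It resembles Bernstein's classical link between exponentially good approximation and analytic continuation.

**Lemma 3.** *Let $Y$ be admissible, and suppose $r_{\Delta Y}>0$ on an interval $J$ of inverse temperatures. If $\|Y_\ell\|_\beta\to0$ for one $\beta\in J$, then this holds for all $\beta\in J$.*

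*Proof.* We may assume $J$ compact. By Eq. (4), $r_{\Delta Y}\ge r_0$ on $J$ for some $r_0>0$. At any point $\beta\in J$ where $Y_\ell\to0$,

$$\|Y_\ell\|_\beta\le\sum_{k\ge\ell}\|\Delta Y_k\|_\beta ,$$

so $r_Y(\beta)\ge r_0$. Now apply Eq. (4) to $Y$ itself. It gives $r_Y\ge r_0/2$, and thus $Y_\ell\to0$, at all points within $r_0/4b$ of $\beta$. Finitely many such steps cover $J$. ∎

***Results and scaling analysis—*** We can now state the main result.

**Theorem.** *For almost every realization $(u_x)$ and every $h>0$, each of $m=m_1,m_2,m_3$ is either infinite at all temperatures or has the following properties.*

*(a) For all $\beta$ and $\beta'$, $|m(\beta)-m(\beta')|\le2b|\beta-\beta'|$.*

*(b) If $m(\beta')=0$, then for all $\beta$*

$$m(\beta)\le D(\beta'\|\beta). \tag{5}$$

*(c) For every $\eta>0$ there is $c>0$, uniform for $h$ in bounded sets, such that if $\epsilon,\epsilon'\in[\eta,1-\eta]$ and $m(\epsilon')=0$, then*

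$$\xi(\epsilon)\ge\frac{c}{(\epsilon-\epsilon')^2}. \tag{6}$$

*Proof.* For $m_3$, parts (a) and (b) follow by applying Lemma 2 to each $r_\delta$ and taking the supremum over $\delta$.

For $m_1$, let $Q$ be a LIOM at $\beta$ and put $r=r_{\Delta Q}$. Let $J$ be the largest interval containing $\beta$ on which $r>0$. We claim that $Q$ is a LIOM throughout $J$.

By Lemma 1, the increments of $[H,Q_\ell]$ have rate at least $r$. Lemma 3 then gives $[H,Q_\ell]\to0$ on all of $J$. Suppose $Q_\ell$ converged to a constant $a$ at some point of $J$. Lemma 3 applied to $Q_\ell-a$ would give the same limit at $\beta$, which is excluded. This proves the claim, so $m_1\ge r$ on $J$.

For $m_2$, apply Lemma 3 to $i[H,F_\ell]-j$. With $r=r_{\Delta F}$, this gives $m_2\ge r$ on the corresponding interval $J$. The rest of the argument is the same for both.

If $\beta'\in J$, then $m(\beta')\ge r(\beta')\ge r(\beta)-2b|\beta-\beta'|$. If $\beta'\notin J$, then $r$ vanishes at some $\beta''$ between $\beta$ and $\beta'$. In that case $r(\beta)\le2b|\beta-\beta'|$, and the same lower bound on $m(\beta')$ holds trivially. Taking the supremum over sequences and exchanging $\beta$ and $\beta'$ proves (a).

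If $m(\beta')=0$, then $\beta'\notin J$, and Lemma 2 gives $r(\beta)\le D(\beta''\|\beta)$. By Eq. (2), $D(\beta''\|\beta)$ increases as $\beta''$ moves away from $\beta$. This proves (b).

For (c), the Sup. Mat. shows that $\epsilon\in[\eta,1-\eta]$ implies $|\beta|\le\beta_0=2\ln2/\eta$. It also shows that on this range

$$|e(\beta_1)-e(\beta_2)|\ge c_-|\beta_1-\beta_2| \tag{7}$$

for some $c_->0$ depending only on $\beta_0$ and an upper bound for $h$. Write $e=e(\beta)$ and $e'=e(\beta')$. The modulus of the integrand in Eq. (2) is at most $|e-e'|-c_-|y-\beta|$. Hence $D\le(e-e')^2/2c_-$. Since $|e-e'|\le2b|\epsilon-\epsilon'|$, Eq. (6) holds with $c=c_-/2b^2$. ∎

Four consequences follow for the phase diagram.

First, *a boundary with nonzero slope has $\nu\ge2$.* Suppose that $m(\epsilon,h)=0$ for $h<h_c(\epsilon)$, and that $h_c$ is differentiable at $\epsilon$ with slope $\kappa\ne0$. Fix $\theta>1$ and put $\epsilon'=\epsilon+\theta\,[h-h_c(\epsilon)]/\kappa$. For $h$ slightly above $h_c(\epsilon)$ we have $h_c(\epsilon')>h$, so Eq. (6) applies. Letting $\theta\downarrow1$ gives

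$$\liminf_{h\downarrow h_c(\epsilon)}\,[h-h_c(\epsilon)]^2\,\xi(\epsilon,h)\ge c\,\kappa^2>0. \tag{8}$$

No two disorder strengths are compared in deriving this bound, so the hard edges of the box distribution play no role. For the lengths defined here, the sloped boundary and the exponent $0.8(3)$ of Ref. [2] cannot both persist in the thermodynamic limit.

Second, *a jump excludes an edge.* Avalanche theory predicts that a localized phase is stable only while its decay length stays below a finite threshold [12]. Suppose that one of our lengths obeys such a criterion: at each $\beta$, either $m=0$ or $m\ge m_*(\beta)$, with $m_*$ positive and continuous. By (a), the set where $m>0$ is then both open and closed. The chain is localized at all temperatures or at none. The avalanche criterion alone thus implies the conclusion of Ref. [3], without any hypothesis on the motion of bubbles.

Third, *sufficiently strong localization at one temperature excludes an edge everywhere.* Let $s=p+\beta e\ge0$ be the entropy density. Then

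$$D(\beta'\|\beta)=p(\beta)+\beta e(\beta')-s(\beta')\le\ln2+2b|\beta| .$$

If $m(\beta)$ exceeds the right side at a single $\beta$, then $m>0$ at every temperature.

Fourth, *there is no edge in the worst-case sense.* Localization in an energy interval is often formulated with operator norms on the corresponding spectral subspace. Suppose a LIOM has exponential tails in this sense on an open window of energy densities. The Sup. Mat. shows that it then has them in the full operator norm. By the proof above, it is a LIOM at all temperatures.

Equation (5) contains no adjustable constant. If the infinite-temperature state is ergodic, it reads $\xi(\beta)\ge1/[p(\beta)-\ln2]$. To leading order in the high-temperature expansion, the right side is $2(3/16+h^2/12)/e^2$. For $h=3.5$ and $|e|=0.3$, this estimate is about $27$ sites, longer than any chain in Ref. [2].

***Discussion and conclusions—*** Whenever one of the three lengths is finite at some energy densities and infinite at others, it must diverge continuously and at least quadratically between them. To our knowledge, this is the first rigorous bound on the critical behavior at a temperature-driven localization transition of the Heisenberg chain. The proof also applies to other bounded stationary ergodic fields, including quasiperiodic ones, for which the Harris–Chayes argument is unavailable.

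The exponent $2$ has appeared before at density-driven freezing transitions of kinetically constrained chains, where it arises from charge fluctuations [16,17]. The Sup. Mat. gives a conserved operator in such a chain whose decay rate equals the relative entropy density exactly. The constant in the bound for an individual LIOM therefore cannot be improved using locality alone.

The result has two limits. It leaves open an edge with $\nu\ge2$, whose exclusion would need dynamical input such as the avalanche criterion. It also concerns asymptotic decay lengths, averaged in mean square over the states at a given temperature. It applies to a finite-size collapse of gap ratios or entropies only under the usual hypothesis of a single diverging length.

## Supplementary material

### Details on Gibbs states and proof of Lemma 1

Let $K$ be a sum of terms of norm at most $b$, one for each pair $\{x,x+1\}$. Let $A$ be supported on $q$ consecutive sites. At most $q-1$ terms lie inside this support, and at most two others overlap it. Hence

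$$\|\operatorname{ad}_K^nA\|\le(2b)^nN_n(q)\,\|A\|, \tag{S1}$$

where $N_0=1$ and $N_{n+1}(q)=(q-1)N_n(q)+2N_n(q+1)$. The recursion is solved by the entire function

$$\sum_nN_n(q)\frac{z^n}{n!}=\exp\big[(q-1)z+2(e^z-1)\big].$$

For intervals $\Lambda\subset\Lambda'$, write $H_{\Lambda'}=K+V$, where $V$ consists of the bonds joining $\Lambda$ to the rest. There are at most two such bonds. By (S1), $V(t)=e^{tK}Ve^{-tK}$ is bounded for $|t|\le\beta_0/2$, uniformly in the intervals and fields.

The operator $U(t)=e^{tK}e^{-tH_{\Lambda'}}$ obeys $U'=-V(t)U$, and its inverse obeys $(U^{-1})'=U^{-1}V(t)$. So $\|U^{\pm1}\|\le M$ at $t=\beta/2$, with a uniform constant $M$. From

$$e^{-\beta H_{\Lambda'}}=e^{-\beta K/2}\,UU^\dagger\,e^{-\beta K/2}$$

we obtain

$$M^{-4}\rho_\Lambda\otimes\rho_{\Lambda'\setminus\Lambda}\le\rho_{\Lambda'}\le M^4\rho_\Lambda\otimes\rho_{\Lambda'\setminus\Lambda}. \tag{S2}$$

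Letting $\Lambda'$ grow gives the first part of Lemma 1.

For the second part, let $H_+$ and $\rho_+$ belong to $\Lambda$ enlarged by one site at each end. Then $[H,X]=[H_+,X]$. Clearly $\|H_+X\|_\beta\le\|H_+\|\,\|X\|_\beta$. Since $\rho_+$ commutes with $H_+$,

$$\|XH_+\|_\beta^2\le M^4\operatorname{Tr}\rho_+H_+^2X^\dagger X\le M^8\|H_+\|^2\|X\|_\beta^2 .$$

The bound $\|H_+\|\le b(|\Lambda|+2)$ completes the proof.

Next consider $p$. Removing a bond changes $\ln Z_\Lambda$ by at most $3|\beta|/4$. Cut each half-line into blocks of length $k$, apply the law of large numbers, and let $k\to\infty$. This gives almost sure convergence to a deterministic $p$, along all growing intervals that contain a fixed site. Equicontinuity makes the exceptional set independent of $\beta$ and $h$.

Limits of KMS states are KMS states. Uniqueness [13] therefore implies that $\omega_\beta$ is continuous in $\beta$ on local observables. By stationarity and dominated convergence, the disorder average of $|\Lambda|^{-1}\operatorname{Tr}\rho_\Lambda H_\Lambda$ tends to the continuous function

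$$e(\beta)=\mathbb E\,\omega_\beta(\mathbf S_0\cdot\mathbf S_1-h_0S_0^z).$$

Integrating in $\beta$ shows that $p$ is continuously differentiable with $p'=-e$.

Finally, $s=p+\beta e$ lies in $[0,\ln2]$. The bounds $p\ge-\beta e_0$ and $p\ge-\beta e_{\max}$ give $\beta(e-e_0)\le\ln2$ for $\beta>0$, and $|\beta|(e_{\max}-e)\le\ln2$ for $\beta<0$. Averaging over the two ferromagnetic states and over the two Néel states shows that $e_{\max}-e_0\ge1/2$. Thus

$$|\beta|\le\frac{2\ln2}{\min(\epsilon,1-\epsilon)} .$$

The same inequalities show that $\epsilon\to1$ as $\beta\to+\infty$ and $\epsilon\to0$ as $\beta\to-\infty$. Strict monotonicity follows from Eq. (7), which we prove next.

### Lower bound on the energy variance

We use a Cramér–Rao argument. In this section $H=H_\Lambda$ with $|\Lambda|=\ell\ge2$, $\langle\cdot\rangle$ is the expectation in $\rho_\Lambda$, and $0<|\beta|\le\beta_0$. Constants depend only on $\beta_0$ and an upper bound for $b$. Put $\sigma_x=2S^z_x$ and

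$$G_x=\sigma_xe^{-\beta H}\sigma_xe^{\beta H}-1=\sigma_x\sum_{n\ge1}\frac{(-\beta)^n}{n!}\operatorname{ad}_H^n\sigma_x .$$

Cyclicity of the trace gives, for every operator $B$,

$$\langle BG_x\rangle=\langle\sigma_xB\sigma_x-B\rangle. \tag{S3}$$

In particular $\langle G_x\rangle=0$. The $n$th term of $G_x$ acts on at most $2n+1$ sites, so (S1) yields

$$\|G_x\|\le C|\beta|,\qquad\sum_y\|[\sigma_y,G_x]\|\le C|\beta| .$$

The right side of (S3) is unchanged if $B$ is replaced by $(B-\sigma_xB\sigma_x)/2$, whose norm is $\|[\sigma_x,B]\|/2$. Hence

$$|\langle G_x^\dagger G_y\rangle|\le\tfrac12\|[\sigma_y,G_x]\|\,\|G_y\|.$$

For $G=\sum_xG_x$ we conclude that

$$\langle G^\dagger G\rangle\le C\beta^2\ell. \tag{S4}$$

Let $\mu_x$ be the probability measure that gives weight $Z_\Lambda^{-1}e^{-\beta E_n}|\langle k|\sigma_x|n\rangle|^2$ to the frequency $v=E_k-E_n$. Use (S3) with $B=H$ and symmetrize in $n$ and $k$. This gives

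$$\beta\langle HG_x\rangle=\int\beta v\tanh(\beta v/2)\,d\mu_x(v).$$

The fourth moment of $\mu_x$ is at most $\|\operatorname{ad}_H^2\sigma_x\|^2\le C$. Its second moment is $\langle[H,\sigma_x]^\dagger[H,\sigma_x]\rangle$. The commutator here is a nonzero operator on at most three sites and does not depend on the fields. By (S2), the reduced state on these sites is bounded below by a positive multiple of the identity. So the second moment is at least some $c_1>0$.

With $\Omega^2=2C/c_1$, the range $|v|\le\Omega$ carries at least $c_1/2$ of the second moment. On this range, $\beta v\tanh(\beta v/2)\ge c_2\beta^2v^2$ for some $c_2>0$. Therefore $\beta\langle HG_x\rangle\ge c_3\beta^2$ for every $x$, with $c_3=c_1c_2/2$.

The Cauchy–Schwarz inequality and (S4) now give

$$\langle H^2\rangle-\langle H\rangle^2\ge\frac{|\langle HG\rangle|^2}{\langle G^\dagger G\rangle}\ge c_-\ell .$$

This extends to $\beta=0$ by continuity. So $\ell^{-1}\ln Z_\Lambda-c_-\beta^2/2$ is convex on $[-\beta_0,\beta_0]$, and its limit is convex too. This proves Eq. (7).

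### From eigenstates of finite chains to decay rates

Let $H_L$ be chains that grow in both directions. Let $\langle\cdot\rangle_L$ be mixtures of their eigenstates whose local expectation values converge to those of $\omega_\beta$. Gibbs weights are one example.

Let $R_L$ satisfy $i[H_L,R_L]=A$, where $A=0$ in case (i) and $A=j$ in case (ii). Suppose that for each $\ell$ and all large $L$ there are operators $R_{L,\ell}$ on $\Lambda_\ell$ with

$$\|R_{L,\ell}\|\le C\ell,\qquad\big\langle(R_L-R_{L,\ell})^\dagger(R_L-R_{L,\ell})\big\rangle_L\le Ce^{-\ell/\xi_0}.$$

Along a diagonal subsequence, $R_{L,\ell}$ converges to an operator $R^{(\ell)}$ for every $\ell$. The triangle inequality shows that the increments of this sequence have rate at least $1/\xi_0$. By Lemma 1, $i[H,R^{(\ell)}]-A$ then converges in $\|\cdot\|_\beta$.

For local $B$, stationarity gives

$$\big\langle B^\dagger\big(i[H_L,R_{L,\ell}]-A\big)\big\rangle_L=i\big\langle[H_L,B]^\dagger(R_{L,\ell}-R_L)\big\rangle_L .$$

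The right side is $O(e^{-\ell/2\xi_0})$ uniformly in $L$. The limit vector is thus orthogonal to all local operators, and so it vanishes.

In case (ii), this proves $m_2(\beta)\ge1/\xi_0$. In case (i), suppose also that the variance of $R_L$ stays bounded away from zero. For the operator in (i), this is the eigenstate-to-eigenstate variance of $\langle n|S_0^z|n\rangle$. By the triangle inequality the limit of $R^{(\ell)}$ is not constant, so $m_1(\beta)\ge1/\xi_0$.

### Uniform localization in an energy window

The following observation is elementary and may be known to experts. Let $P_L$ project onto the eigenstates of $H_L$ whose energy density lies in an open interval containing $e(\beta)$. We claim that for every local $X$,

$$\lim_{L\to\infty}\|XP_L\|=\|X\|. \tag{S5}$$

Let $\Pi$ be the top spectral projector of $X^\dagger X$, which is local. Write $\|\cdot\|_L$ for the thermal norm of the finite chain, and put $E=e(\beta)L$. By (S2), $\|\Pi\|_L$ is bounded away from zero.

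Differentiability of $p$ and the Chernoff bound give $\|H_L-E\|_L=o(L)$. Hence

$$\|(H_L-E)\Pi\|_L\le\|H_L-E\|_L+\|[H_L,\Pi]\|=o(L),$$

and so $\|(1-P_L)\Pi\|_L\to0$. Equation (S5) now follows from

$$\|X\|\,\|\Pi\|_L=\|X\Pi\|_L\le\|XP_L\|\,\|\Pi\|_L+\|X\|\,\|(1-P_L)\Pi\|_L .$$

Suppose a LIOM at $\beta$ obeys $\limsup_L\|\Delta Q_\ell P_L\|^2\le Ce^{-\ell/\xi_0}$. By (S5), the same bound holds without $P_L$. Then $r_{\Delta Q}\ge1/\xi_0$ at every temperature, and the proof of the Theorem gives $m_1\ge1/\xi_0$ everywhere.

### A conserved operator that attains the bound

Consider the particle-conserving East chain, whose blockages were analyzed in Refs. [17]:

$$K=\sum_xn_{x-1}\big(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+\big)+\sum_xh_xn_x,\qquad n_x=S_x^z+\tfrac12 .$$

Its only move is $110\leftrightarrow101$. Product states of density $\varrho$ are stationary. The convexity argument of Lemma 2 applies to them, with the chemical potential in place of $\beta$.

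Let $W_k=\sum_{x=1-k}^{0}(2n_x-1)$, with $W_0=0$. Let $Q_\ell$, for $\ell\ge2$, be the indicator that $W_1,\dots,W_\ell<0$. There are three kinds of exchange:

- An exchange to the right of site $0$ changes no $W_k$.
- An exchange of sites $0$ and $1$ requires $n_{-1}=1$. Then $W_2\ge0$ before and after, so $Q_\ell=0$ in both configurations.
- An exchange of sites $-k$ and $1-k$, with $k\geq1$, changes only $W_k$. Both before and after, $W_{k+2}=W_{k-1}+1\ge W_k$.

So $Q_\ell$ can change only if $k\in\{\ell-1,\ell\}$ and $W_{k-1}=-1$. For $\varrho\ne1/2$ this event has exponentially small probability. Thus $[K,Q_\ell]\to0$ in the thermal norm.

The squared norm of $\Delta Q_\ell$ is the probability that the walk $W$ first becomes nonnegative at step $\ell+1$. This vanishes for even $\ell$. For odd $\ell$ it equals $[4\varrho(1-\varrho)]^{\ell/2}$ up to a factor of polynomial order in $\ell$. Therefore

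$$r_{\Delta Q}(\varrho)=-\tfrac12\ln[4\varrho(1-\varrho)].$$

This is exactly the relative entropy density of the half-filled state with respect to the state of density $\varrho$. The limit of $Q_\ell$ is a projector with expectation $\max(1-2\varrho,0)$. It is a LIOM precisely for $\varrho<1/2$, and its decay length diverges as $(1/2-\varrho)^{-2}$.
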